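\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\PGl}{PGl}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\coker}{coker}
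\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of elliptic Calogero-Moser spaces]{Rigidity of the spaces of ideal classes of three dimensional Sklyanin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the varieties $D_n$ which parametrize the reflexive graded ideals of a three dimensional Sklyanin algebra, with no restriction on the order of the associated automorphism $\sigma$. We show that $D_n$ is affine exactly when $n$ is less than the order of $\sigma^3$, and in that range we describe it by rank conditions on triples of matrices. We then determine all isomorphisms between these varieties. For $n\ge2$ the variety $D_n$ determines the quantum plane. Its automorphism group is finite, and has order $18$ as soon as $\sigma^3$ has order at least four.
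\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for this paper is the following theorem of Berest and Wilson.

\begin{theorem}[\cite{BW}]\label{BW}
The isomorphism classes of nonzero right ideals of the first complex Weyl algebra are in natural bijection with the points of the Calogero-Moser spaces
\[
C_n=\{X,Y\in M_n(\CC)\mid \rk(YX-XY-1)=1\}/\Gl_n,\qquad n\ge0,
\]
where $C_0$ is a point. Each $C_n$ is a single orbit of the automorphism group of the algebra.
\end{theorem}

Now let $A$ be the Sklyanin algebra, with generators $x,y,z$ and relations
\[
ayz+bzy+cx^2=0,\qquad azx+bxz+cy^2=0,\qquad axy+byx+cz^2=0,
\]
where $abc\neq0$ and $(3abc)^3\ne(a^3+b^3+c^3)^3$. To $A$ one associates the smooth cubic
\[
E:\ abc(x^3+y^3+z^3)=(a^3+b^3+c^3)xyz
\]
and a translation $\sigma$ of $E$. We write $s$ for the order of $\sigma^3$. Since $abc\ne0$ we have $2\le s\le\infty$.

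Up to isomorphism and shift, the nonzero reflexive graded right ideals of $A$ are the points of $\coprod_{n\ge0}D_n$. Here $D_n$ is an open subset of the noncommutative Hilbert scheme $\Hilb_n$ of Nevins and Stafford \cite{NS}, which is smooth, projective and irreducible of dimension $2n$. De Naeghel and Van den Bergh proved the following analogue of Theorem \ref{BW}.

\begin{theorem}[{\cite[Theorem 1.2]{DV}}]\label{DV}
If $s=\infty$ then $D_n$ is a smooth affine variety of dimension $2n$.
\end{theorem}

They point out that this falls short of Theorem \ref{BW} in two respects. Their description of $D_n$ is less explicit than that of $C_n$. Moreover no group appears, and they expect that $D_n$ is not an orbit in any natural way. We address both points, for every value of $s$.

For $n\times n$ matrices $X,Y,Z$ put
\[
M_{a,b,c}(X,Y,Z)=\begin{pmatrix}cX&bZ&aY\\ aZ&cY&bX\\ bY&aX&cZ\end{pmatrix}.
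\]

\begin{theorem}\label{mainA}
The variety $D_n$ is smooth and irreducible of dimension $2n$ for all $n$ and $s$. It is affine if and only if $n<s$. We have $D_1=\PP^2-E$, and for $2\le n<s$
\begin{equation}\label{model}
D_n\cong\left\{X,Y,Z\in M_n(\CC)\ \middle|\
\begin{aligned}\rk M_{a,b,c}(X,Y,Z)&=2n+1\\ \rk M_{1,-1,0}(X,Y,Z)&=3n\end{aligned}\right\}\Big/\Gl_n\times\Gl_n ,
\end{equation}
where the group acts by simultaneous left and right multiplication.
\end{theorem}

Our main result describes all isomorphisms between the $D_n$ as abstract varieties. They are not assumed to extend to a compactification or to respect a symplectic form.

\begin{theorem}\label{mainB}
Let $A$, $A'$ be Sklyanin algebras, with associated data $(E,\sigma,D_n)$ and $(E',\sigma',D'_n)$, and let $n\ge2$. There is a natural bijection, compatible with composition, between the isomorphisms $D_n\to D_n'$ and the set
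\[
\{\psi\in\PGl_3\mid \psi(E)=E'\text{ and }\psi\sigma^3\psi^{-1}=\sigma'^{\,\pm3}\text{ on }E'\}.
\]
\end{theorem}

\begin{corollary}\label{mainC}
Let $n\ge2$.
\begin{enumerate}
\item The group $\Aut(D_n)$ is finite. If $s\ge4$ it is $(\ZZ/3)^2\rtimes\ZZ/2$. If in addition $n<s$, then in the model \eqref{model} it is generated by the maps sending $(X,Y,Z)$ to
\[
(Y,Z,X),\qquad (X,\zeta Y,\zeta^2Z),\qquad (Y^t,X^t,Z^t),
\]
where $\zeta$ is a primitive cube root of unity.
\item We have $D_n\cong D_n'$ if and only if $(E,\sigma^3)\cong(E',\sigma'^3)$. In that case the quantum planes of $A$ and $A'$ are equivalent.
\end{enumerate}
\end{corollary}

This confirms the expectation of \cite{DV} in a strong form. In the setting of Theorem \ref{DV}, and for $n\ge 2$, any group acting on $D_n$ by automorphisms has orbits of size at most $18$. The case $n=1$ is classical: the isomorphisms between complements of smooth cubics are linear, and they do not see $\sigma$.

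The main difficulty is to recover the boundary of $D_n$ from $D_n$ itself. The variety carries a volume form, unique up to a scalar, so an isomorphism permutes the divisorial valuations along which this form has a simple pole. For $n\ge2$ there are infinitely many such valuations. We show that the boundary divisor of $\Hilb_n$ is the one along which every regular function has its smallest pole (Theorem \ref{minimal}). An isomorphism therefore extends to $\Hilb_n$ in codimension one. After composing with duality if necessary, it extends everywhere. It can then be read off from certain blown up planes in the boundary.

Let us indicate what is due to others. Smoothness and irreducibility come from \cite{NS}; see also \cite{DV2}. For $s=\infty$, formula \eqref{model} amounts to an explicit choice of the auxiliary representation in \cite[Theorem 5.5.4]{DV}, and our proof builds on the one given there. The determinant of $M_{1,-1,0}$ is Strassen's invariant \cite{St}.

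The closest predecessors of Theorem \ref{mainB} concern the \emph{projective} varieties. Hitchin \cite{Hi} relates $(E,\sigma)$ to the Poisson deformations of the Hilbert scheme of $\PP^2$. Rains \cite{Ra} distinguishes noncommutative Hilbert schemes by restricting line bundles to the copy of $\Sym^nE$ on which the Poisson structure vanishes. Automorphisms of Hilbert schemes of commutative projective surfaces are studied in \cite{BOR}. In the commutative case the boundary was resolved by Ran \cite{Ran}, and analyzed through restriction to $E$ by Matviichuk, Pym and Schedler \cite{MPS}; Lemma \ref{local} follows that idea. Letting automorphisms act on log canonical places is a standard method in birational geometry. For affine log Calabi-Yau varieties, and for the order on these places defined by regular functions, see \cite{Liu}.

\section{Preliminaries}

We work over $\CC$. Primed symbols $A',E',D_n',\dots$ refer to a second Sklyanin algebra.

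\subsection{The quantum plane}\label{plane}
The following facts are taken from \cite[\S\S2--4]{DV} and hold for all $\sigma$. Let $\coh(\PP^2_q)$ be the category of finitely generated graded right $A$-modules modulo those of finite dimension, and let $\cO$ be the image of $A$. Serre duality reads
\[
\Ext^j(\cM,\cN)\cong\Ext^{2-j}(\cN,\cM(-3))^*.
\]
The central element $g\in A_3$ gives an exact functor $i_*:\coh(E)\to\coh(\PP^2_q)$ with a left adjoint $i^*$. We have $L_ji^*=0$ for $j\ge2$. If $\cI$ is torsion-free then $L_1i^*\cI=0$ and there is an exact sequence
\begin{equation}\label{g}
0\to\cI(-3)\to\cI\to i_*i^*\cI\to0 .
\end{equation}

For $p\in E$ put $\cP_p=i_*\cO_p$ and $p^\pm=\sigma^{\pm3}p$. The object $\cP_p$ is simple, and
\[
\cP_p(-3)=\cP_{p^-},\qquad i^*\cP_p=\cO_p,\qquad L_1i^*\cP_p=\cO_{p^-}.
\]
The line bundle $\cL_j=i^*\cO(j)$ has degree $3j$. We compose the parametrization of points in \cite{DV} with $\sigma^2$, so that $\cL_2\otimes\cL_1^{-1}=\cO_E(1)$ and $x,y,z\in\Hom(\cO(1),\cO(2))$ are the coordinates on $E$. The line bundle $\eta=\cO_E(p-p^-)$ is independent of $p$ and has order $s$. The class of a point in $K_0$ is $[\cP]=[\cO(j)]-2[\cO(j+1)]+[\cO(j+2)]$, so
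\begin{equation}\label{eta}
\cL_j\otimes\cL_{j+1}^{-2}\otimes\cL_{j+2}\cong\eta\qquad(j\in\ZZ).
\end{equation}

A torsion-free object $\cI$ of rank one has \emph{invariant} $n$ if $[\cI]=[\cO]-n[\cP]$. Then $n\ge0$, with equality only for $\cI\cong\cO$. The sheaf $i^*\cI$ has rank one and determinant $\eta^{-n}$. We denote its torsion subsheaf by $T(\cI)$. If $n\ge1$ then $\cI(-2),\cI(-1),\cI$ have only $H^1$, of dimensions $n,n,n-1$.

The quotient $\cI^{**}/\cI$ is zero dimensional. A torsion-free object is reflexive if and only if $\Ext^1(\cZ,-)$ vanishes on it for all zero dimensional $\cZ$. If $\cI$ is reflexive then $T(\cI)=0$.

\begin{lemma}\label{fat}
Let $\cZ\ne0$ in $\coh(\PP^2_q)$. Assume either that $i^*\cZ=0$, or that $\cZ$ is zero dimensional and $L_1i^*\cZ=0$. Then $\cZ$ is zero dimensional, $Li^*\cZ=0$, and $[\cZ]=m[\cP]$ for a positive multiple $m$ of $s$. If $s<\infty$ there is a two dimensional family of pairwise non-isomorphic simple objects of this kind with $m=s$.
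\end{lemma}
\begin{proof}
If $i^*\cZ=0$ then $\cZ$ is zero dimensional by \cite[Lemma 2.8.2]{DV}. So in both cases $[\cZ]=m[\cP]$ with $m>0$. The class $[i^*\cZ]-[L_1i^*\cZ]$ has degree zero and determinant $\eta^m$. Both terms have finite length and one of them vanishes. Hence both vanish and $\eta^m\cong\cO_E$.

If $s<\infty$ then $A[g^{-1}]_0$ is an Azumaya algebra of rank $s^2$ over its center \cite[Theorem 7.3]{ATV2}, and the center is the coordinate ring of a surface. Inducing the simple modules to the strongly graded ring $A[g^{-1}]$ and truncating gives the required family.
\end{proof}

\subsection{Quiver representations}\label{quiver}
Let $R\subset A_1\otimes A_1$ be the space of relations. By a \emph{representation} we mean finite dimensional spaces $W_{-2},W_{-1},W_0$ with maps $W_j\otimes A_1\to W_{j+1}$ satisfying these relations. The functor $\RHom(\cO(2)\oplus\cO(1)\oplus\cO,-)$ identifies $D^b(\coh(\PP^2_q))$ with the derived category of representations \cite[\S5.1]{DV}. The object corresponding to $W[-1]$ is the Beilinson complex
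\begin{equation}\label{monad}
\cG(W)=\bigl[\,W_{-2}\otimes\cO(-1)\to W_{-1}\otimes\cK\to W_0\otimes\cO\,\bigr]
\end{equation}
in degrees $-1,0,1$. Here $\cK=\ker(A_1\otimes\cO\to\cO(1))$ is a quotient of $\cO(-1)^3$. The Koszul resolution shows that $\RHom(W,V)$ is computed by
\begin{equation}\label{koszul}
\bigoplus_j\Hom(W_j,V_j)\to\bigoplus_j\Hom(W_j\otimes A_1,V_{j+1})\to\Hom(W_{-2}\otimes R,V_0).
\end{equation}

The \emph{triple} $(X,Y,Z)$ of $W$ is the action of $x,y,z$ from $W_{-2}$ to $W_{-1}$, written on row vectors. The relations say that $W_{-1}\otimes A_1\to W_0$ factors through $\coker M_{a,b,c}(X,Y,Z)$. An object $\cI$ of invariant $n\ge1$ equals $\cG(W)$ for $W_j=H^1(\cI(j))$, and we speak of the triple of $\cI$. If $\cI$ is reflexive then \cite[Lemma 5.1.1]{DV} says that
\begin{equation}\label{ind}
W_0=\coker M_{a,b,c}(X,Y,Z).
\end{equation}

\begin{lemma}\label{theta}
Let $\cN\not\cong\cO_E$ be a line bundle of degree zero. Then the complex $\RHom_E(Li^*\cG(W),\cN)$ is computed by a map $\Hom(W_{-1},\CC^3)\to\Hom(W_{-2},\CC^3)$ which depends linearly on the triple of $W$. For $\cN=\eta^{-1}$ this map is $M_{1,-1,0}(X,Y,Z)$.
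\end{lemma}
\begin{proof}
As in \cite[Lemma 5.5.1]{DV}, we have $i_*\cN=\cG(V)$, where the spaces $V_{-j}=H^0(\cL_j\otimes\cN^{-1})^*$ have dimensions $0,3,6$ for $j=0,1,2$. The map $V_{-2}\to A_1^*\otimes V_{-1}$ is dual to the multiplication of sections of two line bundles of degree three. It is therefore injective, with a three dimensional cokernel $Q$. So \eqref{koszul} is quasi-isomorphic to $\Hom(W_{-1},V_{-1})\to\Hom(W_{-2},Q)$.

If $\cN=\eta^{-1}$ then $\cL_j\otimes\cN^{-1}=\cO_E(j)$ for $j=1,2$, by \eqref{eta}. Thus $V_{-1}=A_1^*$, $V_{-2}=\Sym^2A_1^*$ and $Q=\wedge^2A_1^*$. The map sends $(v_1,v_2,v_3)$ to $(Yv_3-Zv_2,\,Zv_1-Xv_3,\,Xv_2-Yv_1)$, as claimed.
\end{proof}

\subsection{The Hilbert scheme}
By \cite[Theorems 1.1 and 1.3]{NS}, the torsion-free objects of rank one and invariant $n$ have a fine moduli space $\Hilb_n$. It is smooth, projective and irreducible of dimension $2n$, and it is a deformation of the Hilbert scheme of $n$ points in $\PP^2$. In particular $b_1(\Hilb_n)=0$, and $b_2(\Hilb_n)=2$ for $n\ge2$. The tangent space at $\cI$ is $\Ext^1(\cI,\cI)$, and $\Ext^2(\cI,\cI)=0$. We also refer to \cite{NS} for base change and for the passage between flat families and families of monads. Put
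\[
\Delta_n=\{\cI\mid T(\cI)\ne0\},\qquad U_n=\Hilb_n-\Delta_n,\qquad D_n=\{\cI\mid\cI\text{ reflexive}\}\subset U_n.
\]

Restricting the universal family to $E$ gives a sheaf $\cF_n$ on $E\times\Hilb_n$, flat over $\Hilb_n$. For $j=-2,-1,0$ let $\cH_j$ be the vector bundle on $\Hilb_n$ with fibers $H^1(\cI(j))$, and let $h_j$ be the class of its determinant. The classes
\[
H=h_{-1}-h_{-2},\qquad B=nh_0-(n-1)h_{-1}
\]
do not change when the universal family is twisted by a line bundle.

For $n=1$ the triple is a nonzero vector which determines $\cI$. This identifies $\Hilb_1$ with $\PP^2$ and $H$ with $\cO(1)$. The point $p\in E$ corresponds to $\ker(\cO\to\cP_p)$.

\subsection{Equivalences and duality}\label{symm}
Let $\Gamma^+(A,A')$ and $\Gamma^-(A,A')$ be the sets of $\psi\in\PGl_3$ with $\psi(E)=E'$ and, respectively, $\psi\sigma^3=\sigma'^{\,3}\psi$ or $\psi\sigma^3=\sigma'^{\,-3}\psi$ on $E$.

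If $\psi\in\Gamma^+(A,A')$ then $\psi^*\cL_j'\cong\cL_j$ for all $j$, by \eqref{eta}. The $\ZZ$-algebra $\bigoplus\Hom(\cO(j),\cO(l))$ is generated by the spaces $\Hom_E(\cL_j,\cL_{j+1})$, and its relations are the kernels of the composition maps to $\Hom_E(\cL_j,\cL_{j+2})$ \cite{ATV1,BP}. Hence $\psi$ induces an equivalence of quantum planes which preserves each $\cO(j)$ and sends $\cP_p$ to $\cP_{\psi(p)}$. It gives an isomorphism
\[
\varphi_\psi:\Hilb_n\to\Hilb_n'
\]
carrying $\Delta_n$ to $\Delta_n'$ and $D_n$ to $D_n'$.

The algebra $A$ has an anti-automorphism which exchanges $x,y$ and fixes $z$. We use it to regard left modules as right modules. For $\cI\in\Hilb_n$, the derived dual has cohomology $\cI^*$ in degree zero. Its only other cohomology is in degree one, and this vanishes exactly when $\cI$ is reflexive \cite[\S4]{ATV2}. Duality fixes the classes $[\cO]$ and $[\cP]$. Dualizing the universal complex \eqref{monad} therefore shows that $D_n$ is open, and that $\cI\mapsto\cI^*$ is an involution $\iota$ of the variety $D_n$. By Serre duality $\Ext^1(\cI,\cO(j))\cong H^1(\cI(-3-j))^*$, naturally in $\cO(j)$. So on triples
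\begin{equation}\label{iota}
\iota(X,Y,Z)=(Y^t,X^t,Z^t).
\end{equation}
Let $\rho\in\PGl_3$ exchange $x$ and $y$. On $E$ it is the inversion with origin $(1:-1:0)$, so $\rho\in\Gamma^-(A,A)$.

\section{The boundary of the Hilbert scheme}

In this section $n\ge1$.

\subsection{Local structure}
\begin{lemma}\label{local}
Let $\cI\in\Hilb_n$ and $\cF=i^*\cI$.
\begin{enumerate}
\item The image of the Kodaira-Spencer map $\Ext^1(\cI,\cI)\to\Ext^1_E(\cF,\cF)$ is the kernel of the trace to $H^1(\cO_E)$. This image surjects onto $H^0(\mathcal Ext^1(\cF,\cF))$.
\item Suppose $T(\cI)=\bigoplus_{j=1}^l\cO_{q_j}$ with distinct points $q_j$. On an \'etale neighborhood of $\cI$ there are functions $u_1,t_1,\dots,u_l,t_l$, forming part of a regular system of parameters, such that near $(q_j,\cI)$
\[
\cF_n\cong\coker\bigl((u-u_j,\,t_j):\cO\to\cO^2\bigr).
\]
Here $u$ is a local coordinate at $q_j$. In particular $\Delta_n=\{t_1\cdots t_l=0\}$ near $\cI$.
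\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{g} and adjunction, the cokernel of the Kodaira-Spencer map embeds in $\Ext^2(\cI,\cI(-3))\cong\End(\cI)^*=\CC$. The determinant of $i^*\cI$ is constant on $\Hilb_n$, so the image is traceless. As $\cF$ has rank one, the trace is already surjective on $H^1(\mathcal End\,\cF)$. Both assertions follow, the second from the local to global sequence for $\Ext$.

(2) Near $q_j$ the sheaf $\cF$ is the cokernel of $(u,0)$. By flatness and Weierstrass division this presentation extends to one of the stated form. The Kodaira-Spencer class in $\mathcal Ext^1(\cF,\cF)_{q_j}=\CC^2$ is then $(-du_j,dt_j)$. By (1) these $2l$ differentials are independent.
\end{proof}

\subsection{The nested Hilbert scheme}
Let $\beta:N_n=\PP(\cF_{n-1})\to E\times\Hilb_{n-1}$ be the scheme of rank one quotients of $\cF_{n-1}$. By adjunction a point of $N_n$ consists of $p\in E$, $\cJ\in\Hilb_{n-1}$ and a surjection $\cJ\to\cP_p$ up to a scalar. Taking the kernel $\cI$ defines a morphism $\nu:N_n\to\Hilb_n$. There is an exact sequence
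\begin{equation}\label{four}
0\to\cO_{p^-}\to i^*\cI\to i^*\cJ\to\cO_p\to0 .
\end{equation}

\begin{lemma}\label{nested}
\begin{enumerate}
\item $N_n$ is smooth and irreducible, and $\beta$ is birational.
\item $\nu$ maps $N_n$ birationally onto $\Delta_n$, which is thus a prime divisor. It embeds $E\times U_{n-1}$ as an open subset of the smooth locus of $\Delta_n$.
\item $\nu^*H=\beta^*(\cO_E(1)\boxtimes H)$. For $n\ge2$, $\nu^*B$ has degree one on each line in a fiber of $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near a point $(q,\cJ)$ choose a minimal presentation $\Phi:\cO^r\to\cO^{r+1}$ of $\cF_{n-1}$. The stalk $\mathcal Ext^1(i^*\cJ,i^*\cJ)_q$ surjects onto $\Hom(\CC^r,\CC^{r+1})$. By Lemma \ref{local}(1), $\Phi$ is therefore smooth at $(q,\cJ)$ as a map to the space of matrices. Locally $N_n$ is the pullback of the smooth variety $\{(\Phi,[\ell])\mid\ell\Phi=0\}$, where $[\ell]\in\PP^r$. So $N_n$ is smooth. It is connected because the fibers of $\beta$ are projective spaces. Finally $\beta$ is an isomorphism wherever $\cF_{n-1}$ is locally free.

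(2) By \eqref{four} the image of $\nu$ lies in $\Delta_n$. Serre duality on $\PP^2_q$ and on $E$ gives
\begin{equation}\label{ext}
\Ext^1(\cP_p,\cI)\cong\Ext^1_E(i^*\cI,\cO_{p^-})^*\cong\Hom_E(\cO_{p^-},T(\cI)).
\end{equation}
A non-split extension of the simple object $\cP_p$ by $\cI$ is torsion-free. So $\nu$ is onto $\Delta_n$, and the fiber over $\cI$ is a single point if $T(\cI)$ has length one. By \eqref{four} this is the case on the image of $E\times U_{n-1}$, and $\Delta_n$ is smooth there by Lemma \ref{local}(2). Now apply Zariski's main theorem.

(3) For $j=-2,-1$, and also for $j=0$ if $n\ge2$, we have
\begin{equation}\label{coh}
0\to H^0(\cP_p(j))\to H^1(\cI(j))\to H^1(\cJ(j))\to0 .
\end{equation}
Over $N_n$ the first term is the line bundle $\cL_{-j}^{-1}\otimes\cO_{N_n}(1)$. Take determinants.
\end{proof}

\begin{proposition}\label{weakfano}
We have $-K_{\Hilb_n}\sim\Delta_n\sim3H$, and $H$ is nef and big. If $n\ge2$ then $H,B$ is a basis of $\Pic(\Hilb_n)_\QQ$, and $H+\epsilon B$ is ample for small $\epsilon>0$.
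\end{proposition}
\begin{proof}
The complex \eqref{koszul} with $W=V=(\cH_j)_j$ has cohomology $\cO$ in degree zero, the tangent bundle in degree one, and none in degree two. Hence
\[
-K=3nH+3B-3(B+(n-1)H)=3H.
\]

Choose $\cN$ of degree zero, different from $\cO_E$ and $\eta^{-n}$. The determinant of the map in Lemma \ref{theta} is a section of $3H$ which vanishes exactly on $\Delta_n$. We check that it vanishes to first order. At a general point of $\Delta_n$ we have $i^*\cI=\cL\oplus\cO_q$ with $\cL(q)\cong\eta^{-n}$. There the kernel and cokernel of our map are the one dimensional spaces $\Hom(\cL,\cN)$ and $\Ext^1(\cO_q,\cN)$. By Lemma \ref{local}(1), some tangent vector has a nonzero $e\in\Ext^1(\cO_q,\cL)$ as its Kodaira-Spencer class. The derivative of the determinant in that direction is, up to a nonzero scalar, composition with $e$. This is nonzero, because $\cN\not\cong\cL(q)$ and so a nonzero map $\cL\to\cN$ does not vanish at $q$. Thus $\Delta_n\sim3H$.

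It follows that $H$ is nonnegative on curves not contained in $\Delta_n$. For curves in $\Delta_n$ use Lemma \ref{nested}(3) and induction. The same lemma shows that the top self-intersection of $H$ is $2n-1$ times that on $\Hilb_{n-1}$. So $H$ is nef and big.

If $n\ge2$ then $\beta$ has fibers of positive dimension. These give curves $C$ in $\Hilb_n$ with $H\cdot C=0$ and $B\cdot C>0$. As $b_2=2$, the classes $H,B$ form a basis, and $B$ has a positive coefficient in any ample class. Adding multiples of the nef class $H$ gives the last assertion.
\end{proof}

\begin{remark}
The curves $C$ show that $\Hilb_n$ is not Fano for $n\ge2$. This differs from a statement in the introduction of the preprint \cite{LZ}, on which we do not rely.
\end{remark}

\subsection{The locus of reflexive objects}
By the basepoint-free theorem \cite[Theorem 3.3]{KM}, a multiple of $\Delta_n$ defines a birational contraction of $\Hilb_n$ onto a normal projective variety. It restricts to a proper birational morphism
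\[
\kappa:U_n\to\bar U_n=\Spec\cO(U_n).
\]
In particular the fraction field of $\cO(U_n)$ is the function field of $\Hilb_n$. The units of $\cO(U_n)$ are constant, because $\Hilb_n$ is projective and $\Delta_n$ is irreducible.

\begin{proposition}\label{reflexive}
\begin{enumerate}
\item $D_n$ is dense in $U_n$, and $\cO(D_n)=\cO(U_n)$.
\item If $n<s$ then $D_n=U_n$. If $n\ge s$ then $D_n$ is not affine.
\item If $s=2\le n$ then the curves $C$ with $H\cdot C=0$ cover a divisor in $\Hilb_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cZ$ be a simple object as in Lemma \ref{fat}, of class $m[\cP]$, and let $\cJ\in U_{n-m}$. We have $\chi(\cJ,\cZ)=m$ and $\Ext^2(\cJ,\cZ)=0$, so $\dim\Hom(\cJ,\cZ)\ge m\ge2$. The kernel of a nonzero map $\cJ\to\cZ$ lies in $U_n-D_n$. It determines the map up to a scalar, since an isomorphism between two such kernels extends to a scalar on $\cJ^{**}$. Thus a pencil of maps gives a complete curve in $U_n-D_n$.

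Conversely let $\cI\in U_n-D_n$. The sheaf $L_1i^*(\cI^{**}/\cI)$ has finite length and embeds in the line bundle $i^*\cI$, so it vanishes. Lemma \ref{fat} therefore applies to any simple subobject $\cZ$ of $\cI^{**}/\cI$. The preimage $\cJ$ of $\cZ$ in $\cI^{**}$ lies in $U_{n-m}$. Hence $s\le m\le n$, and $\cI$ lies on one of the complete curves just constructed.

These curves are contracted by $\kappa$. Since $\kappa$ is an isomorphism outside a subset of codimension at least two in the normal variety $\bar U_n$, we obtain (1). We also obtain $D_n=U_n$ for $n<s$.

If $n\ge s$ then $D_n\ne U_n$, by the construction with $m=s$. Were $D_n$ affine, (1) would make $\kappa|_{D_n}$ an isomorphism. Then $D_n$ would be the image of a section of $\kappa$, hence closed in $U_n$, a contradiction.

For (3) take $\cJ\in D_{n-2}$ and let $\cZ$ run through the family of Lemma \ref{fat}. The kernel $\cI$ determines $\cJ=\cI^{**}$, the object $\cZ$, and the map up to a scalar. So our curves sweep out a set of dimension at least $(2n-4)+2+1=2n-1$. They do not meet $\Delta_n$.
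\end{proof}

\section{Description by matrices}

\begin{proof}[Proof of Theorem \ref{mainA}]
By Proposition \ref{reflexive} and the description of $\Hilb_1$, it remains to prove \eqref{model} and affineness for $2\le n<s$. Consider the reduced affine variety
\[
\tilde D_n=\{(X,Y,Z)\mid \det M_{1,-1,0}\ne0,\ \rk M_{a,b,c}\le2n+1\}.
\]

\emph{Step 1. The triple of $\cI\in D_n$ lies in $\tilde D_n$, has $\rk M_{a,b,c}=2n+1$, and determines $\cI$.}
The last two claims follow from \eqref{ind}. Since $0<n-1<s$ we have $i^*\cI=\eta^{-n}\not\cong\eta^{-1}$. So $\det M_{1,-1,0}\ne0$ by Lemma \ref{theta}.

\smallskip
Conversely take a point of $\tilde D_n$. Choose an $(n-1)$-dimensional quotient $W_0$ of $\coker M_{a,b,c}$. This gives a representation $W$. The complex $\cG=\cG(W)$ has class $[\cO]-n[\cP]$.

\smallskip
\emph{Step 2. $Li^*\cG$ is a line bundle.}
This complex is the sum of its shifted cohomology sheaves, and it is orthogonal to $\eta^{-1}$ by Lemma \ref{theta}. So every indecomposable summand of its cohomology is a vector bundle of degree zero. The sheaf $H^{-1}(Li^*\cG)$ lies in $\cL_{-1}^{\oplus n}$, and hence vanishes.

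The sheaf $H^1(Li^*\cG)$ is globally generated of degree zero, hence trivial. Suppose it is nonzero. Then for some nonzero functional on $W_0$, the composite $W_{-1}\otimes\cK\to\cO$ vanishes on $E$. As $\Hom(\cK,\cO(-3))=0$, the composite itself vanishes. This contradicts the surjectivity of $W_{-1}\otimes A_1\to W_0$. So only $H^0$ remains, and it has rank one.

\smallskip
\emph{Step 3. $\cG$ is a point of $D_n$.}
By \cite[Lemma 2.8.4]{DV} there are exact sequences
\[
0\to i^*H^j(\cG)\to H^j(Li^*\cG)\to L_1i^*H^{j+1}(\cG)\to0.
\]
Thus $i^*H^{\pm1}(\cG)=0$ and $L_1i^*H^0(\cG)=0$, and $i^*H^0(\cG)$ is torsion-free. By Lemma \ref{fat}, the torsion-free object $H^{-1}(\cG)$ vanishes, and $[H^1(\cG)]=m[\cP]$ with $m=0$ or $m\ge s$.

Let $\cZ$ be the torsion subobject of $H^0(\cG)$. Then $L_1i^*\cZ=0$, and $i^*\cZ$ is a subsheaf of rank zero of $i^*H^0(\cG)$. So $i^*\cZ=0$ and $\cZ$ is zero dimensional. But $\cZ$ embeds in the cokernel of $\cO(-1)^n\to\cK^n$, while $\Hom(\cZ,\cK)=\Ext^1(\cZ,\cO(-1))=0$. Hence $\cZ=0$.

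Now $H^0(\cG)$ is torsion-free of invariant $n-m$. This gives $m\le n<s$, so $m=0$ and $\cG\in U_n=D_n$.

\smallskip
\emph{Step 4. Conclusion.}
By Steps 1 and 3, $M_{a,b,c}$ has constant rank $2n+1$ on $\tilde D_n$. Its cokernel is a vector bundle, so \eqref{monad} defines a morphism $\tilde D_n\to D_n$ whose fibers are the orbits of $\Gl_n\times\Gl_n$. All orbits are therefore closed, and the affine quotient of $\tilde D_n$ is the orbit space. Local trivializations of $\cH_{-2}$ and $\cH_{-1}$ define a morphism from $D_n$ to this quotient. It is inverse to the one induced by $\tilde D_n\to D_n$.
\end{proof}

\section{Recovering the boundary}

\subsection{Log canonical places}
By Proposition \ref{weakfano} there is a rational top form $\omega_n$ on $\Hilb_n$ with divisor $-\Delta_n$. By Proposition \ref{reflexive}(1) it is, up to a scalar, the only nowhere vanishing top form on $D_n$.

Divisorial valuations are normalized to have value group $\ZZ$. The log discrepancy of such a valuation $v$ for the pair $(\Hilb_n,\Delta_n)$ is $1+v(\omega_n)$, computed on any smooth model on which $v$ is a divisor. It thus depends only on the variety $D_n$. If it is zero, $v$ is called an \emph{lc place} and its center on $\Hilb_n$ an \emph{lc center}. For example $\ord_{\Delta_n}$ is an lc place.

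Call $\mathbf p=(p_1,\dots,p_n)\in E^n$ \emph{admissible} if $p_j\notin\{p_l,p_l^-\}$ whenever $j\neq l$. For such $\mathbf p$ put
\[
\cI_{\mathbf p}=\ker\Bigl(\cO\to\bigoplus_j\cP_{p_j}\Bigr),\qquad\text{so that}\quad T(\cI_{\mathbf p})=\bigoplus_j\cO_{p_j^-}.
\]
Let $\Sigma_n$ be the closure of the set of these points. It is irreducible of dimension $n$. Lemma \ref{local}(2) provides a full system of coordinates $(u_j,t_j)_{j\le n}$ at $\cI_{\mathbf p}$. In these coordinates $\Sigma_n=\{t_1=\dots=t_n=0\}$, so $\Sigma_n$ is an lc center.

Write $\mathbf p'=(p_1,\dots,p_{n-1})$. Then $\beta$ is an isomorphism over $(p_n,\cI_{\mathbf p'})$, and $\nu$ sends this point to $\cI_{\mathbf p}$. By \eqref{four}, the restrictions to $E$ of the two universal families on $N_n$ agree away from $p$ and $p^-$. Hence near this point
\begin{equation}\label{branches}
\nu^*t_n=0,\qquad \nu^*t_j=\text{unit}\cdot t_j'\quad(j<n),
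\end{equation}
where the $t'_j$ are the corresponding coordinates on $\Hilb_{n-1}$.

We will use Kawakita's inversion of adjunction \cite{Ka}. Let $\Delta$ be a prime divisor on a smooth variety, and let $G$ be an effective $\QQ$-divisor not containing $\Delta$. Then the pair with boundary $\Delta+G$ is log canonical near $\Delta$ if and only if the normalization of $\Delta$, with the different of $G$ as boundary, is log canonical.

\begin{proposition}\label{lc}
The pair $(\Hilb_n,\Delta_n)$ is log canonical, and every lc center contains $\Sigma_n$.
\end{proposition}
\begin{proof}
We use induction, starting from the point $\Hilb_0$ with empty boundary. Let $G\ge0$ be a divisor on $\Hilb_n$ which does not contain $\Sigma_n$. We claim that $(\Hilb_n,\Delta_n+\epsilon G)$ is log canonical near $\Delta_n$ for small $\epsilon>0$.

By Lemma \ref{nested}(2), the residue of $\omega_n$ along $\Delta_n$ is regular and nowhere zero on $E\times U_{n-1}$. That variety has only constant units. So
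\[
\Res\omega_n=\omega_E\wedge\omega_{n-1}
\]
for a nonzero regular one-form $\omega_E$ on $E$. On the normalization of $\Delta_n$, the different of $\epsilon G$ is $-\operatorname{div}(\Res\omega_n)$ plus the pullback of $\epsilon G$. By inversion of adjunction we must therefore show that
\begin{equation}\label{disc}
1+v(\omega_E\wedge\omega_{n-1})-\epsilon\,v(\nu^*G)\ge0
\end{equation}
for all divisorial valuations $v$ of the function field of $N_n$. It suffices to check this for the finitely many relevant divisors on a common log resolution of $(E\times\Hilb_{n-1},E\times\Delta_{n-1})$ and $(N_n,\nu^*G)$.

By induction, the first two terms of \eqref{disc} have nonnegative sum. If the sum is positive, \eqref{disc} holds for small $\epsilon$. If it is zero then, again by induction, the center of $v$ on $E\times\Hilb_{n-1}$ contains $E\times\Sigma_{n-1}$. At the generic point of this subvariety $\beta$ is an isomorphism, and $\nu$ sends that point to the generic point of $\Sigma_n$. So $v(\nu^*G)=0$. This proves the claim.

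Taking $G=0$ shows that the pair is log canonical. Every lc center lies in $\Delta_n$. If one of them did not contain $\Sigma_n$, we could choose $G$ to contain it but not $\Sigma_n$, contradicting the claim.
\end{proof}

\subsection{Poles of regular functions}
Fix an admissible $\mathbf p$. Let $w\in\NN^n$ and put $|w|=\sum w_j$. For a nonzero power series $F$ in the coordinates at $\cI_{\mathbf p}$, let $\ord_wF$ be the least weight of a monomial occurring in $F$. Here $t_j$ has weight $w_j$ and $u_j$ has weight zero. We apply this to sections of line bundles by means of a local trivialization.

\begin{lemma}\label{bound}
Let $d\ge0$ and $0\ne F\in H^0(\Hilb_n,\cO(d\Delta_n))$. Then:
\begin{enumerate}
\item $\ord_wF\le d|w|$;
\item if $F$ does not vanish identically on $\Delta_n$, then $\ord_wF\le d(|w|-w_l)$ for every $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is trivial for $n=0$. Assume it for $n-1$. To prove (2) we may take $l=n$. Put $w'=(w_1,\dots,w_{n-1})$. By Lemma \ref{nested}(3) and the birationality of $\beta$,
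\[
0\ne\nu^*F=\sum_k e_k\otimes F_k,
\]
with linearly independent $e_k\in H^0(E,\cO_E(3d))$ and nonzero $F_k\in H^0(\Hilb_{n-1},\cO(d\Delta_{n-1}))$. The $e_k$ remain independent as power series at $p_n$. So \eqref{branches} gives
\[
\ord_wF\le\ord_{w'}(\nu^*F)=\min_k\ord_{w'}F_k\le d|w'|.
\]

For (1), let $\delta$ be the section defining $\Delta_n$. Write $F=\delta^eF_1$ with $F_1$ not vanishing on $\Delta_n$. Then $e\le d$, since negative multiples of $\Delta_n$ have no sections. By (2), $\ord_wF\le e|w|+(d-e)|w|$.
\end{proof}

\begin{theorem}\label{minimal}
For every nonzero $f\in\cO(D_n)$ we have
\[
\ord_{\Delta_n}(f)=\max\{v(f)\mid v\text{ an lc place}\}.
\]
\end{theorem}
\begin{proof}
Let $v$ be an lc place. By Proposition \ref{lc} its center contains $\cI_{\mathbf p}$. Choose an \'etale neighborhood of this point on which $\Delta_n=\{t_1\cdots t_n=0\}$ has simple normal crossings and all strata are irreducible. Then $v$ extends, without ramification, to an lc place of this neighborhood. The lc places of a simple normal crossing pair are monomial valuations. Hence $v$ is the restriction of $\ord_w$ for some nonzero $w\in\NN^n$. Choose $l$ with $w_l\ge1$.

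By Proposition \ref{reflexive}(1) we can write $f=F/\delta^d$, where $d=-\ord_{\Delta_n}(f)\ge0$ and $F$ is as in Lemma \ref{bound}(2). Then
\[
v(f)=\ord_wF-d|w|\le-dw_l\le-d.
\]
Equality holds for $v=\ord_{\Delta_n}$.
\end{proof}

\begin{corollary}\label{extend}
Let $n\ge 1$ and let $\varphi:D_n\to D_n'$ be an isomorphism. The induced birational map $\Hilb_n\dashrightarrow\Hilb_n'$ is an isomorphism in codimension one, and it maps $\Delta_n$ birationally to $\Delta_n'$.
\end{corollary}
\begin{proof}
Identify the function fields through $\varphi$. The forms $\omega_n$ and $\omega_n'$ are proportional, so both sides have the same log discrepancies and the same lc places. By Theorem \ref{minimal}, $\ord_{\Delta_n}$ and $\ord_{\Delta_n'}$ agree on $\cO(D_n)$. Hence they agree on its fraction field.

Let $v$ be the valuation of any other prime divisor of $\Hilb_n$. It is nonnegative on $\cO(U_n)=\cO(U_n')$. Since $U_n'$ is proper over $\bar U'_n$, it has a center on $U_n'$. Its log discrepancy is one, whereas exceptional divisors over the smooth variety $U_n'$ have log discrepancy at least two. So this center is a divisor. The same argument applies to $\varphi^{-1}$.
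\end{proof}

\section{Isomorphisms}

Throughout this section $n\ge2$, and $\varphi:D_n\to D_n'$ is an isomorphism.

\subsection{Two invariants}
By Lemma \ref{nested}, the projection $N_n\to E$ defines a rational map $\alpha:\Delta_n\dashrightarrow E$. At a general point it is given by $T(\cI)=\cO_{\alpha(\cI)^-}$. Since $b_1(\Hilb_{n-1})=0$, every rational map from $\Delta_n$ to an elliptic curve factors through $\alpha$. By Corollary \ref{extend} there is thus a unique isomorphism $\psi(\varphi):E\to E'$ with
\[
\alpha'\circ\varphi=\psi(\varphi)\circ\alpha .
\]
This construction respects composition, and $\psi(\varphi_\psi)=\psi$.

The same corollary shows that $\varphi$ identifies the rational Picard groups, with $\varphi^*H'=H$. Hence $\varphi^*B'=\lambda B+\lambda' H$ with $\lambda\ne0$. We call $\varphi$ \emph{positive} or \emph{negative} according to the sign of $\lambda$. This sign is multiplicative.

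\begin{lemma}\label{sign}
An isomorphism $\varphi$ is positive if and only if it extends to an isomorphism $\Hilb_n\to\Hilb_n'$. If $s=2$ then every $\varphi$ is positive.
\end{lemma}
\begin{proof}
By Proposition \ref{weakfano}, $\varphi$ is positive exactly when $\varphi^*(H'+\epsilon B')$ is ample for small $\epsilon>0$. An isomorphism in codimension one is biregular exactly when it matches two ample classes, since it then identifies their section rings.

If $\varphi$ is negative, then $\varphi^*(H'+\epsilon B')$ is negative on every curve $C$ with $H\cdot C=0$. A multiple of this class has a base locus of codimension at least two, which must contain all these curves. For $s=2$ this contradicts Proposition \ref{reflexive}(3).
\end{proof}

\begin{lemma}\label{dual}
We have $\psi(\iota)=\rho$.
\end{lemma}
\begin{proof}
For $\cI$ with triple $(X,Y,Z)$ consider the form $J_\cI=\det(\xi_1X+\xi_2Y+\xi_3Z)$, up to a scalar. Let $\ell_p$ be the linear form whose coefficients are the coordinates of $p$. If $\cI=\ker(\cJ\to\cP_p)$, then \eqref{coh} gives $J_\cI=\ell_pJ_\cJ$. In particular $J_{\cI_{\mathbf p}}\ne0$. So $J$ defines a rational map from $\Hilb_n$ to a projective space, which is regular at the generic point of $\Delta_n$.

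By \eqref{iota} we have $J\circ\iota=\rho\circ J$ on $D_n$, where $\rho$ exchanges $\xi_1$ and $\xi_2$. The same identity then holds at the generic point of $\Delta_n$. Put $\psi=\psi(\iota)$. For general $(p,\cJ)$ we find that $\ell_{\psi(p)}$ divides $\ell_{\rho(p)}\cdot\rho(J_\cJ)$. Fixing $\cJ$ and varying $p$ gives $\psi(p)=\rho(p)$.
\end{proof}

\subsection{Positive isomorphisms}
\begin{proposition}\label{positive}
If $\varphi$ is positive, then $\psi=\psi(\varphi)$ belongs to $\Gamma^+(A,A')$ and $\varphi=\varphi_\psi$.
\end{proposition}
\begin{proof}
By Lemma \ref{sign}, $\varphi$ is an isomorphism of pairs $(\Hilb_n,\Delta_n)\to(\Hilb_n',\Delta_n')$. Let $\mathbf p\in E^n$ be general.

\smallskip
\emph{Step 1. The action near $\Sigma_n$.}
By Proposition \ref{lc}, $\Sigma_n$ is the smallest lc center, so $\varphi(\Sigma_n)=\Sigma_n'$. On the branch $\{t_j=0\}$ of $\Delta_n$ at $\cI_{\mathbf p}$, the map $\alpha$ extends to a regular map $\alpha_j$. It is given by the coordinate $u_j$, and $\alpha_j(\cI_{\mathbf p})=p_j$. Now $\varphi$ sends branches to branches, and $\alpha'\varphi=\psi\alpha$. It follows that $\varphi(\cI_{\mathbf p})=\cI'_{\psi(\mathbf p)}$. It also follows that $\varphi$ sends each of the smooth surface germs
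\[
S_l(\mathbf p)=\{t_j=0,\ \alpha_j=p_j\text{ for all }j\ne l\}
\]
to $S'_l(\psi(\mathbf p))$.

\smallskip
\emph{Step 2. The closure of $S_n(\mathbf p)$.}
Let $S$ parametrize the objects $\cJ\in\Hilb_1=\PP^2$ together with surjections $\cJ\to\cP_{p_j}$, each up to a scalar, for $j=1,\dots,n-1$. Thus $S$ is the fiber product over $\PP^2$ of the schemes $\PP(\cF_1|_{p_j\times\PP^2})$. By Lemma \ref{local}(2), the projection $\pi:S\to\PP^2$ is the blowup of the points $p_1^+,\dots,p_{n-1}^+$.

Sending a point of $S$ to $\ker(\cJ\to\bigoplus_{j<n}\cP_{p_j})$ defines a morphism $\mu:S\to\Hilb_n$. The computation in Lemma \ref{nested}(3) shows that $\mu^*H=\pi^*\cO(1)$, and that $\mu^*B$ has degree one on each exceptional curve. Hence $\mu$ is finite, and $\mu^*$ is injective on $\Pic(\Hilb_n)_\QQ$.

By \eqref{ext}, a point $\cI$ with $T(\cI)$ a sum of distinct points has at most one preimage in $S$. In particular the only preimage of $\cI_{\mathbf p}$ is $\pi^{-1}(p_n)$. A neighborhood of this preimage is mapped into $S_n(\mathbf p)$. We conclude that $\mu(S)$ is the Zariski closure of $S_n(\mathbf p)$, and that $S$ is its normalization.

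\smallskip
\emph{Step 3. We have $\psi\in\Gamma^+(A,A')$.}
Let $S'$ be the corresponding surface for $\psi(\mathbf p)$. By Steps 1 and 2, $\varphi$ lifts to an isomorphism $S\to S'$ which preserves the pullback of $\cO(1)$. The lift descends to some $\gamma\in\PGl_3$ with
\[
\{\gamma(p_1^+),\dots,\gamma(p_{n-1}^+)\}=\{\psi(p_1)^+,\dots,\psi(p_{n-1})^+\}.
\]
Keep $p_1,\dots,p_{n-1}$ fixed and let $p_n$ vary. The identity $\varphi(\cI_{\mathbf p})=\cI'_{\psi(\mathbf p)}$ gives $\gamma(p_n)=\psi(p_n)$, so $\gamma|_E=\psi$. Since $\mathbf p$ is general, $\psi(p_1^+)\ne\psi(p_j)^+$ for $j\ne1$. Hence $\psi(p_1^+)=\psi(p_1)^+$, that is, $\psi\sigma^3=\sigma'^{\,3}\psi$.

\smallskip
\emph{Step 4. We have $\varphi=\varphi_\psi$.}
Replacing $\varphi$ by $\varphi_\psi^{-1}\varphi$, we may assume that $A=A'$ and $\psi=1$. Then $\gamma=1$, so $\varphi$ is the identity on $\mu(S)$. By Step 2 it acts trivially on $\Pic(\Hilb_n)_\QQ$. By symmetry it is the identity on every $S_l(\mathbf p)$. The tangent planes of these germs are spanned by $\partial/\partial u_l$ and $\partial/\partial t_l$. So $d\varphi=1$ at $\cI_{\mathbf p}$.

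The automorphisms of $(\Hilb_n,\Delta_n)$ which preserve an ample class form a linear algebraic group. Those which moreover fix $\cI_{\mathbf p}$ with trivial differential form a unipotent subgroup, because a semisimple element can be linearized at a fixed point. If $\varphi\ne1$, then the additive group acts nontrivially on $U_n$. This yields a dominant morphism $\mathbb A^1\times\Theta\to U_n$ with $\Theta$ smooth of dimension $2n-1$.

By Proposition \ref{lc}, $\omega_n$ has only logarithmic poles on a normal crossing compactification of $U_n$. Logarithmic forms pull back to logarithmic forms \cite[Chapter 11]{Ii}. But $\mathbb A^1\times\Theta$ has no nonzero logarithmic form of top degree. Hence $\varphi=1$.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{mainB}]
By Proposition \ref{positive}, the map $\varphi\mapsto\psi(\varphi)$ is a bijection from the positive isomorphisms to $\Gamma^+(A,A')$.

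If $s=2$ then all isomorphisms are positive by Lemma \ref{sign}, and $\Gamma^-(A,A')=\Gamma^+(A,A')$. So we are done in this case.

If $s\ge3$ then $\Gamma^+$ and $\Gamma^-$ are disjoint. By Lemma \ref{dual} we have $\psi(\iota)=\rho\notin\Gamma^+(A,A)$, so $\iota$ is negative. Composition with $\iota$ exchanges the positive and the negative isomorphisms. Composition with $\rho$ exchanges $\Gamma^+(A,A')$ and $\Gamma^-(A,A')$. Thus the negative isomorphisms correspond bijectively to $\Gamma^-(A,A')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainC}]
(1) Take $o=(1:-1:0)$ as origin, and let $\sigma^3$ be translation by $\tau$. The stabilizer of $E$ in $\PGl_3$ is the finite group $E[3]\rtimes\Aut(E,o)$. By Theorem \ref{mainB}, $\Aut(D_n)$ is the subgroup given by the $\theta\in\Aut(E,o)$ with $\theta(\tau)=\pm\tau$. If $\theta\ne\pm1$, the isogenies $\theta\mp1$ have degree at most three. So for $s\ge4$ only $\theta=\pm1$ occurs.

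The substitutions $(x,y,z)\mapsto(y,z,x)$ and $(x,y,z)\mapsto(x,\zeta y,\zeta^2z)$ are automorphisms of $A$. They act on triples and on points by the same formulas, and they generate $E[3]$. Together with \eqref{iota} and Lemma \ref{dual}, this gives the stated generators.

(2) Since $\Gamma^-(A,A')=\Gamma^+(A,A')\rho$, we have $D_n\cong D_n'$ if and only if $\Gamma^+(A,A')\ne\emptyset$. Translations act transitively on the line bundles of degree three. So any isomorphism $(E,\sigma^3)\to(E',\sigma'^3)$ becomes linear after composition with a translation. The equivalence of the quantum planes was constructed in \S\ref{symm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV1} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem{ATV2} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

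\bibitem{BOR} P. Belmans, G. Oberdieck and J. V. Rennemo, \emph{Automorphisms of Hilbert schemes of points on surfaces}, arXiv:1907.07064.

\bibitem{BW} Yu. Berest and G. Wilson, \emph{Automorphisms and ideals of the Weyl algebra}, Math. Ann. \textbf{318} (2000), 127--147.

\bibitem{BP} A. Bondal and A. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994), 219--260.

\bibitem{DV} K. De Naeghel and M. Van den Bergh, \emph{Ideal classes of three dimensional Sklyanin algebras}, arXiv:math/0503729.

\bibitem{DV2} K. De Naeghel and M. Van den Bergh, \emph{Ideal classes of three dimensional Artin-Schelter regular algebras}, arXiv:math/0503730.

\bibitem{Hi} N. Hitchin, \emph{Deformations of holomorphic Poisson manifolds}, arXiv:1105.4775.

\bibitem{Ii} S. Iitaka, \emph{Algebraic geometry}, Graduate Texts in Math. 76, Springer, 1982.

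\bibitem{Ka} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LZ} C. Li and X. Zhao, \emph{The MMP for deformations of $\mathrm{Hilb}^n\,\mathbf P^2$}, arXiv:1312.1748.

\bibitem{Liu} Y. Liu, \emph{Special valuations and automorphisms of affine log Calabi-Yau varieties}, arXiv:2609.22737.

\bibitem{MPS} M. Matviichuk, B. Pym and T. Schedler, \emph{Holonomic Poisson geometry of Hilbert schemes}, arXiv:2212.14763.

\bibitem{NS} T. A. Nevins and J. T. Stafford, \emph{Sklyanin algebras and Hilbert schemes of points}, Adv. Math. \textbf{210} (2007), 405--478; arXiv:math/0310045.

\bibitem{Ra} E. M. Rains, \emph{The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.

\bibitem{Ran} Z. Ran, \emph{Incidence stratifications on Hilbert schemes of smooth surfaces, and an application to Poisson structures}, arXiv:1502.00553.

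\bibitem{St} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
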